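\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\zj}{\emptyset'}
\newcommand{\seq}[1]{\langle{#1}\rangle}
\newcommand{\ML}{\mathrm{ML}}
\renewcommand{\succeq}{\succcurlyeq}
\renewcommand{\preceq}{\preccurlyeq}
\DeclareMathOperator{\uh}{\upharpoonright}

\begin{document}

\title{Trading, forcing, and the general covering problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03D32; Secondary 03D28, 03D30, 68Q30}

\begin{abstract}
We determine when a Martin-L\"of random set can compute all members of one countable class and no member of another. In particular, a countable Turing ideal has an incomplete random upper bound as soon as each of its members does. We also give an arithmetical characterization of the sets that are computable from incomplete random sets. The covering theorem for the $K$-trivial sets is a special case.
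\end{abstract}

\maketitle

\section{Introduction}

Ku\v{c}era \cite{Ku} and G\'acs \cite{Ga} showed that every set is computable from a random set. (Throughout, \emph{random} means Martin-L\"of random.) The random set cannot always be \emph{incomplete}, that is, fail to compute $\zj$. Indeed, a c.e.\ set is computable from an incomplete random set exactly when it is $K$-trivial. One direction is due to Hirschfeldt, Nies and Stephan \cite{HNS}. The other was Stephan's \emph{covering problem}, solved by Day and Miller \cite{DM} in combination with Bienvenu, Greenberg, Ku\v{c}era, Nies and Turetsky \cite{BGKNT} and Bienvenu, H\"olzl, Miller and Nies \cite{BHMN}; see the survey \cite{survey}. These results settle the c.e.\ case of the first of two general questions:
\begin{quote}
Which sets are computable from an incomplete random set? Given countably many sets to be computed and countably many to be omitted, when is there a random set that does both?
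\end{quote}
We answer both questions, with no restriction on the sets involved.

Following \cite{BGKNT}, write $C\leq_\ML A$ if every random set that computes $A$ also computes $C$. An instance of this relation is an obvious obstacle in the second question. It turns out to be the only one.

\begin{thm}\label{thm:main}
Let $\mathcal A$ and $\mathcal C$ be countable classes of sets, with $\mathcal A$ nonempty and closed under $\oplus$. The following are equivalent.
\begin{enumerate}
\item Some random set computes every member of $\mathcal A$ and no member of $\mathcal C$.
\item For all $A\in\mathcal A$ and $C\in\mathcal C$, we have $C\nleq_\ML A$.
\end{enumerate}
\end{thm}

\noindent Here are three consequences.
\begin{itemize}
\item[(a)] If each member of a countable Turing ideal is computable from an incomplete random set, then one incomplete random set computes them all. The same holds for weakly $2$-random sets.
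\item[(b)] A countable Turing ideal has an exact pair of random sets if and only if it is closed downward under $\leq_\ML$. In that case, every random upper bound is half of such a pair.
\item[(c)] For every nonempty class of random sets, there is a single random set that computes exactly those $\Delta^0_2$ sets that are computed by all members of the class.
\end{itemize}
For (a), let $\mathcal C$ be $\{\zj\}$ or the class of noncomputable c.e.\ sets. The latter choice works because a random set is weakly $2$-random if and only if it computes no noncomputable c.e.\ set, by Downey, Nies, Weber and Yu, and Hirschfeldt and Miller (see \cite[Section~5.3]{Nbook}). For (b), take a random upper bound $Y$ and let $\mathcal C$ consist of the $Y$-computable sets outside the ideal. For (c), let $\mathcal A$ consist of the sets computed by all members of the class, and $\mathcal C$ of the remaining $\Delta^0_2$ sets.

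Our second theorem describes the relation $\leq_\ML$ itself. We regard a Turing functional $\Phi$ as a computable monotone map $\rho\mapsto\Phi^\rho$ on strings, so $\Phi^X$ may be finite or infinite. The \emph{weight} of a set $S$ of strings is $\sum_{\rho\in S}2^{-|\rho|}$. Let $g\colon 2^{<\omega}\to 2^{<\omega}$ be computable. A string $\rho i$, where $i\in\{0,1\}$, is a \emph{revision} of $g$ if $g(\rho)\not\preceq g(\rho i)$. We call $g$ a \emph{revisable functional} if its set of revisions has finite weight. The revisions then form a Solovay test. So if $X$ is random, the strings $g(X\uh s)$ are eventually monotone, and their limit $g^X\in 2^{\leq\omega}$ is computable from $X$.

\begin{thm}\label{thm:uniform}
For any sets $A$ and $C$, we have $C\leq_\ML A$ if and only if for every Turing functional $\Phi$ there is a revisable functional $g$ such that:
\begin{enumerate}[\upshape(i)]
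\item $g^X\preceq C$ for every random $X$ with $\Phi^X\preceq A$;
\item for every $k$ there is an $n$ such that $|g^X|\geq k$ for every random $X$ with $A\uh n\preceq\Phi^X\preceq A$.
\end{enumerate}
It suffices to have such a $g$ for the universal functional. Consequently, $\leq_\ML$ is a $\Sigma^0_5$ relation on $2^\omega\times 2^\omega$.
\end{thm}

\noindent The case $C=\zj$ answers the first question. A set $A$ fails to be computable from an incomplete random set exactly when one procedure turns all random codes for longer and longer initial segments of $A$ into longer and longer initial segments of $\zj$. Note that the definition of $\leq_\ML$ is only $\Pi^1_1$. Greenberg, Miller, Nies and Turetsky \cite{GMNT} studied this relation on the $K$-trivial sets, and asked whether that restriction is arithmetical.

The closest earlier result is that of Day and Miller \cite{DM}. Together with \cite{BGKNT,BHMN}, it gives Theorem~\ref{thm:main}, and a random exact pair, when $\mathcal A$ is the class of all $K$-trivial sets. That argument relies on a fact special to this class: a random set that fails the Lebesgue density theorem for a $\Pi^0_1$ class computes all of its members. Barmpalias, Downey and Ng \cite{BDN}, and Bienvenu and Porter \cite{BP}, combined Ku\v{c}era--G\'acs coding with forcing by $\Pi^0_1$ classes. Their decoding may make errors whenever the class shrinks. This is harmless for coding into the jump, or for coding some generic set, but not for coding a prescribed set. Miyabe \cite{Mi} constructed random upper bounds for sequences of mutually random sets, and questions about chains of random sets are collected in \cite{open}. We start from Ku\v{c}era--G\'acs coding as well. The new ingredient is that a code spoiled by a forcing condition is not abandoned, but traded for another.

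Apart from basic facts found in \cite{Nbook}, the proofs use two earlier theorems.

\begin{thm}[Ku\v{c}era \cite{Ku}, G\'acs \cite{Ga}]\label{thm:KG}
For every set $A$, there is a random $X$ such that $A\leq_T X\leq_T A\oplus\zj$.
\end{thm}

\begin{thm}[Nies \cite{N05}]\label{thm:low}
Every $K$-trivial set $A$ is low for $K$, that is, $K(\xi)\leq K^A(\xi)+O(1)$ for all strings $\xi$.
\end{thm}

Section~\ref{sect:exchange} describes a computable construction that does not depend on $\mathcal A$ or $\mathcal C$. In Section~\ref{sect:forcing}, we extract a notion of forcing from it and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:uniform} is proved in Section~\ref{sect:uniform}, by examining a condition at which the forcing cannot continue. In Section~\ref{sect:covering}, we show that our two theorems and Theorem~\ref{thm:low} imply the known covering theorem, including its cone avoidance.

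\section{The exchange}\label{sect:exchange}

Let $\mu$ be the uniform measure. Fix a computable tree $T$ such that $\mu([T])>1/2$ and every path through $T$ is random. Let $\seq{\Gamma_d\colon d\in\omega}$ be an effective list of the Turing functionals in which each occurs infinitely often.

A \emph{label} of \emph{height} $d$ and \emph{width} $w$ is a binary matrix with rows $0,\dots,d$ and with $w$ columns. Row $i$ is a guess at an initial segment of the $i$th set to be coded. We write $\tau\sqsubseteq\tau'$ if $\tau$ is an upper left block of $\tau'$. A \emph{condition} is a finite sequence $\alpha=\seq{c_0,\dots,c_{d-1}}$ of \emph{steps}. The step $c_i$ consists of a label of height $i+1$ and an instruction of one of two forms:
\begin{itemize}
\item \emph{extend $\sigma$}, which asks that the generic set $X$ extend the string $\sigma$;
\item \emph{freeze $\eta$}, which asks that $\Gamma_i^X$ be equal to the finite string $\eta$.
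\end{itemize}
Conditions are ordered by extension, written $\preceq$. Let $\tau_\alpha$ be the label in the last step of $\alpha$. For the empty condition $\lambda$, let $\tau_\lambda$ be the label of height $0$ and width $0$.

We first explain the idea. In Ku\v{c}era--G\'acs coding, a code that leaves the current $\Pi^0_1$ class is replaced by an unused string. We do the same when a code leaves $T$. We cannot afford to do it when a code violates a freeze instruction, because abandoned codes with wrong labels might then fill up $T$. Instead, the holder of the spoiled code must trade it to a partner who believes its label. Each such trade reveals more output of the frozen functional to the partner. We will choose a partner who knows the correct labels but cannot compute $C$, and who therefore trades only finitely often. If this partner remains willing to trade, then nobody with a correct label is left waiting.

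Number the pairs $\seq{\alpha,e}$ effectively, where $\alpha$ is a condition and $e\in\omega$, and let $a_{\alpha,e}=10^n1$ for the $n$th pair. An \emph{agent} at stage $s$ is a string of length $s$ of the form $a_{\alpha,e}\rho$. Its \emph{home} is $\alpha$. Let $W_e^\rho$ be the finite set enumerated by the $e$th c.e.\ operator in $|\rho|$ steps with oracle $\rho$. The agent \emph{accepts} $\seq{\tau,\eta}$, where $\tau$ is a label and $\eta$ is a string, if $\seq{\tau',\eta}\in W_e^\rho$ for some $\tau'\sqsupseteq\tau$.

A \emph{point} at stage $s$ is any string of length $s$. At the end of each stage, every agent holds one point, and different agents hold different points. A held point has a \emph{position} $\beta$, which is an initial segment of the home of its holder, and a label of height $|\beta|$. It is also marked either \emph{fresh} or \emph{spent}. To \emph{admit} a point to $\beta$ is to give it position $\beta$ and label $\tau_\beta$, and to mark it fresh.

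There are no agents at stage $0$. Stage $s>0$ has four parts, in which all choices are made in a fixed computable way.
\begin{enumerate}
\item If $a$ held $p$ at the end of stage $s-1$, then $ai$ now holds $pi$, for $i\in\{0,1\}$. The position, label and mark are inherited.

\item Held points that are not in $T$ are \emph{discarded}. Suppose that a remaining held point $p$ has position $\beta$, and that for some $i$, step $i$ of $\beta$ says ``freeze $\eta$'' with $\Gamma_i^p\neq\eta$. Take the least such $i$. Then $p$ \emph{falls}: its position becomes $\beta\uh i$, its label is cut down to rows $0,\dots,i$, and it is marked spent.

\item Each agent without a point takes a point in $T$ that nobody holds, and this point is admitted to $\lambda$. There are enough points, since there are at most $2^{s-1}$ agents and $T$ has more than $2^{s-1}$ strings of length $s$.

\item The agents trade. Let $\gamma'$ extend $\gamma$ by one step. A point $q$ with position $\gamma$ is \emph{eligible} for $\gamma'$ if its label is $\sqsubseteq\tau_{\gamma'}$ and it obeys the last instruction of $\gamma'$. The latter means $q\succeq\sigma$ for ``extend $\sigma$'', and $\Gamma_{|\gamma|}^q=\eta$ for ``freeze $\eta$''. A \emph{trade} between a \emph{buyer} and a \emph{seller} is possible if, for some such $\gamma$ and $\gamma'$:
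\begin{itemize}
\item the buyer has home $\succeq\gamma'$ and holds a point $p$ with position $\gamma$;
\item the seller has home $\gamma$ and holds a point $q$ that is eligible for $\gamma'$;
\item either $p$ is fresh, or $\gamma'$ ends with ``freeze $\eta$'' and the seller accepts $\seq{\tau,\eta}$, where $\tau$ is the label of $p$.
\end{itemize}
In the trade, the two agents exchange their points, $q$ is admitted to $\gamma'$, and the data of $p$ are unchanged. As long as some trade is possible, we perform one for which the label of $p$ has the least possible width.
\end{enumerate}
Each trade lengthens a position, and positions are bounded by the finitely many homes. So the stage ends, and \emph{no trade is possible at the end of a stage}.

We apply this terminology to infinite sequences through their initial segments. For example, $Y\in 2^\omega$ falls at stage $s$ if the point $Y\uh s$ does. An \emph{infinite agent} is a sequence $Z=a_{\alpha,e}R$ with $R\in 2^\omega$. It accepts a pair if one of its initial segments does. We say that $Z$ \emph{keeps} $Y$ if, throughout all large stages $s$, the agent $Z\uh s$ holds $Y\uh s$, and this point is not traded and does not fall. The position and label of $Y$ are then eventually constant.

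\begin{claim}\label{cl:points}
Let $Y\in 2^\omega$ and let $\beta$ be a condition. Then $Y$ is admitted to $\beta$ at most once. The moments at which $Y$ has a position $\succeq\beta$ form an interval, during which rows $0,\dots,|\beta|$ of its label can only be extended.
\end{claim}
\begin{proof}
A position $\succeq\beta$ can only be reached through admission to $\beta$. Suppose that $Y$ later ceases to have such a position. If $Y$ was discarded, then it has left $T$ and is never held again. Otherwise, it fell because of an instruction ``freeze $\eta$'' in some step $i$ of $\beta$. The output of $\Gamma_i$ was $\eta$ when $Y$ was admitted to $\beta\uh(i+1)$, so it now properly extends $\eta$. Hence $Y$ is never again eligible for $\beta\uh(i+1)$. Finally, an admission in a trade extends the label, and a fall to a position $\succeq\beta$ preserves rows $0,\dots,|\beta|$.
\end{proof}

An agent is \emph{disturbed} when its point falls, when it takes a point in part (3), when it buys, and when it sells in exchange for a fresh point. The only other way for it to acquire a point is to sell in exchange for a spent one. The \emph{value} of an agent with home $\gamma$ is $\Gamma_{|\gamma|}^p$ if it holds a point $p$ with position $\gamma$. Otherwise its value is the empty string.

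\begin{claim}\label{cl:agents}
Let $\gamma$ be a condition.
\begin{enumerate}
\item The agents with home $\gamma$ that are disturbed form a computable set of strings of finite weight.
\item Between disturbances, the position of the point held by an infinite agent is constant, and the value of the agent can only be extended. If the agent sells in exchange for a spent point while its value is $\eta$, then it accepts a pair $\seq{\tau,\eta}$ and its new value properly extends $\eta$.
\end{enumerate}
\end{claim}
\begin{proof}
(1) Each disturbance of such an agent at stage $s$ corresponds to one of the following events for a point of length $s$:
\begin{itemize}
\item it is admitted to some $\beta\preceq\gamma$;
\item it falls from some position $\beta\preceq\gamma$;
\item it is handed to a seller while it is fresh and has position $\gamma$.
\end{itemize}
The event determines the disturbed agent. By Claim~\ref{cl:points}, for each $\beta$, the first two events occur at most once along any $Y$. The same is true of the third. Indeed, after the handover, the point is held by an agent with home $\gamma$ until its position changes, and it can only return to position $\gamma$ by falling, which makes it spent. So there are at most $2|\gamma|+3$ types of event, each occurring on a prefix-free set of points. The weight is therefore at most $2|\gamma|+3$.

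(2) Part (1) of a stage preserves the position and can only extend the value. So consider a trade in which the buyer's point $p$ is spent, with $\gamma$ and $\gamma'$ as in part (4). The buyer did not acquire $p$ in its present state, because a point is acquired either fresh or with the home of its new holder as its position. Hence $p$ fell to $\gamma$ while the buyer held it. This means that $\gamma'$ ends with an instruction ``freeze $\eta$'' and that $\Gamma_{|\gamma|}^p\succ\eta$. The seller's old point had position $\gamma$ and was eligible for $\gamma'$, so its old value was $\eta$.
\end{proof}

By Claim~\ref{cl:agents}, a random infinite agent $Z$ is disturbed only finitely often. So its values have a limit $v(Z)\in 2^{\leq\omega}$, which is computable from $Z$.

\section{The forcing notion}\label{sect:forcing}

Fix a sequence of sets $\seq{A_i\colon i\in\omega}$. A label is \emph{true} if each of its rows $i$ is an initial segment of $A_i$. Let $\gamma'$ extend $\gamma$ by one step. An \emph{obstruction} to $\gamma'$ is an infinite agent with home $\succeq\gamma'$ that keeps a point whose final position is $\gamma$ and whose final label is true. An obstruction need not be random.

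We force with the \emph{good} conditions, which are defined by recursion. The empty condition is good. The condition $\gamma'$ is good if:
\begin{itemize}
\item $\gamma$ is good and $\tau_{\gamma'}$ is true;
\item there is no obstruction to $\gamma'$;
\item if $\gamma'$ ends with ``extend $\sigma$'', then the point $\sigma$ has position $\gamma$ at the end of stage $|\sigma|$.
\end{itemize}

\begin{claim}\label{cl:generic}
Let $\alpha_0\prec\alpha_1\prec\cdots$ be good conditions with $|\alpha_n|=n$. Assume that their labels have unbounded width and that infinitely many of them end with an extend instruction. Then there is a random $X$ that computes every $A_i$ and obeys all of the instructions. That is, $X\succ\sigma$ if step $n$ says ``extend $\sigma$'', and $\Gamma_n^X=\eta$ if step $n$ says ``freeze $\eta$''.
\end{claim}
\begin{proof}
Consider those $n$ for which step $n$ has an instruction ``extend $\sigma_n$''. The point $\sigma_n$ is in $T$ and has position $\alpha_n$ at the end of stage $|\sigma_n|$. Only finitely many positions occur at each stage, so $|\sigma_n|\to\infty$. If $m<n$ are two such indices, then an initial segment of $\sigma_n$ was admitted to $\alpha_{m+1}$, and so $\sigma_m\preceq\sigma_n$. Thus $X=\bigcup_n\sigma_n$ is a path through $T$, and it is random.

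For every $n$, the position of $X$ extends $\alpha_n$ at arbitrarily late stages. By Claim~\ref{cl:points}, it does so at all moments after the admission of $X$ to $\alpha_n$. Hence $X$ never violates one of the freeze instructions. After the admission of $X$ to $\alpha_i$, row $i$ of its label can only be extended, and $X$ can follow this row by running the construction. When $X$ is admitted to $\alpha_n$, for $n\geq i$, this row becomes row $i$ of the true label $\tau_{\alpha_n}$. So it converges to $A_i$, and $A_i\leq_T X$.
\end{proof}

An infinite agent is \emph{honest} if it is random and accepts only pairs whose label is true. Honest agents are the source of good conditions.

\begin{claim}\label{cl:honest}
Let $\gamma$ be good and let $Z$ be an honest agent with home $\gamma$. Every point that $Z$ holds has a true label. After the last disturbance of $Z$, its point always has position $\gamma$. Therefore, if $Z$ trades only finitely often, then it keeps a point $Y$ with final position $\gamma$, and $v(Z)=\Gamma_{|\gamma|}^Y$.
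\end{claim}
\begin{proof}
A fresh point acquired by $Z$ has the true label $\tau_\beta$ for some $\beta\preceq\gamma$. A spent point is acquired only if $Z$ accepts its label. Cutting down a true label leaves it true. This proves the first assertion.

After the last disturbance, the position is constant; call it $\beta$. If $\beta\prec\gamma$, then $Z$ cannot sell, and it does not buy because that would be a disturbance. So $Z$ is an obstruction to $\gamma\uh(|\beta|+1)$, which contradicts the goodness of $\gamma$.
\end{proof}

\begin{claim}\label{cl:extend}
Let $\gamma$ be good, and let $Z$ be an honest agent with home $\gamma$ that keeps $Y$. Let $\tau$ be a sufficiently wide true label of height $|\gamma|+1$.
\begin{enumerate}
\item For all large $s$, adding the step $\seq{\tau,\text{extend }Y\uh s}$ to $\gamma$ gives a good condition.
\item Suppose that $v(Z)$ is a finite string $\eta$, and that $Z$ accepts $\seq{\tau',\eta}$ for every true label $\tau'$ of height $|\gamma|$. Then adding the step $\seq{\tau,\text{freeze }\eta}$ to $\gamma$ gives a good condition.
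\end{enumerate}
In particular, every good condition has good one-step extensions with an extend instruction and an arbitrarily wide label.
\end{claim}
\begin{proof}
By Claim~\ref{cl:honest}, the final position of $Y$ is $\gamma$ and its final label is true. Let $\tau$ be at least as wide as this label, and let $\gamma'$ be either of the proposed conditions. At all late stages, $Z$ holds a point that is eligible for $\gamma'$. We only have to show that there is no obstruction to $\gamma'$.

In case (1), the point kept by an obstruction would be fresh. This is because a point held by an agent with home $\succeq\gamma'$ can only fall to $\gamma$ if $\gamma'$ ends with a freeze instruction. In case (2), $Z$ would accept $\seq{\tau',\eta}$, where $\tau'$ is the label of that point. In both cases, a trade between the obstruction and $Z$ would be possible at the end of every late stage, which is a contradiction.

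For the last assertion, take $Z=a_{\gamma,e}R$, where $R$ is random and the $e$th operator enumerates nothing. Then $Z$ is honest. Each of its trades is a disturbance, so it keeps a point and (1) applies.
\end{proof}

Say that a one-step extension of $\gamma$ \emph{avoids} a set $C$ if it ends with a freeze instruction, or with an instruction ``extend $\sigma$'' such that $\Gamma_{|\gamma|}^\sigma\not\prec C$. In either case, $\Gamma_{|\gamma|}^X\neq C$ for every $X$ that obeys the instruction. A good condition is \emph{stuck on $C$} if none of its good one-step extensions avoids $C$.

\begin{claim}\label{cl:avoid}
Suppose that $\gamma$ is stuck on $C$, and let $d=|\gamma|$.
\begin{enumerate}
\item If $Z$ is an honest agent with home $\gamma$ that trades only finitely often, then $v(Z)\preceq C$. If $v(Z)$ is also finite, then there is a true label $\tau$ of height $d$ such that $Z$ does not accept $\seq{\tau,v(Z)}$.
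\item $C\leq_\ML A_0\oplus\dots\oplus A_d$.
\end{enumerate}
\end{claim}
\begin{proof}
(1) By Claim~\ref{cl:honest}, $Z$ keeps some $Y$ with $\Gamma_d^Y=v(Z)$. If either conclusion failed, the corresponding part of Claim~\ref{cl:extend} would give a good extension that avoids $C$.

(2) Let $R$ be a random set that computes $A_0\oplus\dots\oplus A_d$. From an index for an $R$-c.e.\ set of strings $W$, we can effectively find an $e$ such that
\[
W_e^R=\{\seq{\tau,\eta}\colon \tau\text{ is a true label of height $d$ and }\eta\in W\}.
\]
Let $Z_W=a_{\gamma,e}R$. This is an honest agent, and it is computable from $R$.

First let $W$ be the set of strings of length less than $k$. After the last disturbance of $Z_W$, each of its trades properly extends a value of length less than $k$. So it trades only finitely often. By (1), $v(Z_W)\preceq C$ and $v(Z_W)\notin W$. Hence the value of $Z_W$ extends $C\uh k$ at all late stages. This is uniform in $k$, so there is a uniformly $R$-computable sequence of sets $\seq{C_t\colon t\in\omega}$ that converges pointwise to $C$.

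Now let
\begin{equation}\label{eq:W}
W=\{\eta\colon(\exists t\geq|\eta|)\;\eta\prec C_t\}.
\end{equation}
This $R$-c.e.\ set contains every initial segment of $C$, and $C$ is the only sequence with infinitely many initial segments in $W$. If $Z_W$ trades only finitely often, then (1) shows that $v(Z_W)\preceq C$ and that $v(Z_W)$ is not finite. If $Z_W$ trades infinitely often, then $v(Z_W)$ has infinitely many initial segments in $W$, by Claim~\ref{cl:agents}. In both cases, $C=v(Z_W)\leq_T R$.
\end{proof}

\begin{claim}\label{cl:build}
Let $\mathcal C$ be countable. If no good condition is stuck on a member of $\mathcal C$, then some random set computes every $A_i$ and no member of $\mathcal C$.
\end{claim}
\begin{proof}
We build a sequence of good conditions as in Claim~\ref{cl:generic}. At round $n$, use Claim~\ref{cl:extend} to add a step with an extend instruction and a label of width at least $n$. Then consider the $n$th pair $\seq{\Phi,C}$, if there is one, consisting of a Turing functional and a member of $\mathcal C$. Continue to add steps until the length $d$ of the condition satisfies $\Gamma_d=\Phi$, and pass to a good one-step extension that avoids $C$. The set $X$ given by Claim~\ref{cl:generic} satisfies $\Phi^X\neq C$ for all of these pairs.
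\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) implies (2). Assume (2), and let $\seq{A_i\colon i\in\omega}$ list $\mathcal A$. Since $\mathcal A$ is closed under $\oplus$, Claim~\ref{cl:avoid} shows that no good condition is stuck on a member of $\mathcal C$. Now apply Claim~\ref{cl:build}.
\end{proof}

\section{Uniformizing the reduction}\label{sect:uniform}

At a condition that is stuck on $C$, the values of the agents already give a reduction to $C$. We now check that this reduction also works for agents who know only a finite part of $A$. This is where we use the rule that narrower labels are traded first.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $\Upsilon$ be the universal functional, given by $\Upsilon^{0^e1X}=\Gamma_e^X$. Suppose that $g$ satisfies (i) and (ii) for $\Upsilon$. If $X$ is random and $\Gamma_e^X=A$, then $0^e1X$ is random and $g^{0^e1X}=C$. Hence $C\leq_\ML A$.

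Conversely, assume that $C\leq_\ML A$, and fix $\Phi$. Let $A_i=A$ for all $i$. By Claim~\ref{cl:build}, some good condition $\gamma$ is stuck on $C$. Let $d=|\gamma|$. By Theorem~\ref{thm:KG}, we have $C\leq_T A\oplus\zj$, so $C$ has an $A$-computable approximation. Define $W$ from this approximation as in \eqref{eq:W}, and let $V$ be a c.e.\ operator with $V^A=W$. Choose $e$ such that for all $X$,
\[
W_e^X=\{\seq{\tau,\eta}\colon \tau\text{ has height $d$, each row of $\tau$ is $\preceq\Phi^X$, and }\eta\in V^{\Phi^X}\}.
\]
Let $g(\rho)$ be the value of the agent $a_{\gamma,e}\rho$ at the end of stage $|a_{\gamma,e}\rho|$. By Claim~\ref{cl:agents}, $g$ is a revisable functional.

Let $X$ be random with $\Phi^X\preceq A$, and let $Z=a_{\gamma,e}X$. Then $Z$ is honest and $g^X=v(Z)$. If $Z$ trades only finitely often, then $g^X\preceq C$ by Claim~\ref{cl:avoid}. Otherwise, $g^X$ has infinitely many initial segments in $V^{\Phi^X}\subseteq W$, so $g^X=C$. This proves (i).

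For (ii), fix $k$ and let $H=\{\eta\prec C\colon|\eta|<k\}$. For $w\in\omega$ and $\eta\in H$, let $\gamma(w,\eta)$ extend $\gamma$ by the true label of height $d+1$ and width $w$, with the instruction ``freeze $\eta$''. Since $\gamma$ is stuck, $\gamma(w,\eta)$ is not good. So it has an obstruction $O(w,\eta)$. Choose a stage $s(w)$ from which every $O(w,\eta)$, for $\eta\in H$, keeps its point. Let $F(w)\geq w$ bound the widths of all labels given to points before stage $s(w)$. These include the final labels of the points kept by the obstructions. For $Z$ as above, we have the following bound.
\begin{itemize}
\item[($*$)] Suppose that $Z$ sells in exchange for a spent point, while its value is some $\eta\in H$ and its point has a label of width at most $w$. Then the label of the new point has width at most $F(w)$.
\end{itemize}
This is clear if the trade occurs before stage $s(w)$. Suppose that it occurs later, and that the new label is wider than $F(w)$. The label $\tau$ held by $O(w,\eta)$ is then a block of the new label, since both are true and have height $d$. So $Z$ also accepts $\seq{\tau,\eta}$ at this stage. Its old point is eligible for $\gamma(w,\eta)$. Hence a trade with $O(w,\eta)$ was possible and involved a narrower label, which contradicts the order of trading. This proves ($*$).

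Let $w_0$ be the width of $\tau_\gamma$, and let $w_{j+1}=F(w_j)$. Choose $n\geq w_{k+1}$ such that $H\subseteq V^{A\uh n}$. Note that $n$ does not depend on $X$.

Suppose that $A\uh n\preceq\Phi^X\preceq A$ but $|g^X|<k$. By Claim~\ref{cl:honest}, the last disturbance of $Z$ is not a fall, and it leaves $Z$ holding a fresh point with position $\gamma$. The label of this point is $\tau_\gamma$. From then on, the value of $Z$ is in $H$, and $Z$ trades fewer than $k$ times. By ($*$), it keeps a point whose label has width at most $w_k$. This point is eventually eligible for $\gamma(w_k,g^X)$. The label $\tau$ held by $O(w_k,g^X)$ is true and has width at most $n$, so $Z$ accepts $\seq{\tau,g^X}$. Thus a trade is possible at the end of every late stage. This contradiction proves (ii).

It remains to count quantifiers. Being an index for a revisable functional is $\Sigma^0_3$. Let $P_c$ be the complement of the $c$th level of a universal Martin-L\"of test. For $\Phi=\Upsilon$, property (i) fails exactly when there are $c$ and $\rho$ such that $g(\rho)\not\prec C$ and
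\[
\{X\in P_c\cap[\rho]\colon \Upsilon^X\preceq A\text{ and no $X\uh s$ with $s>|\rho|$ is a revision}\}\neq\emptyset.
\]
Similarly, $n$ fails to witness (ii) for $k$ exactly when there are $c$ and $\rho$ such that $|\Upsilon^\rho|\geq n$ and
\[
\{X\in P_c\cap[\rho]\colon \Upsilon^X\preceq A\text{ and }(\forall s\geq|\rho|)\;|g(X\uh s)|<k\}\neq\emptyset.
\]
The displayed classes are uniformly $\Pi^0_1(A)$. By compactness, both failures are $\Sigma^0_2$ in $A\oplus C$. So (i) is $\Pi^0_2$, (ii) is $\Pi^0_4$, and the existence of $g$ is $\Sigma^0_5$.
\end{proof}

\section{Recovering the covering theorem}\label{sect:covering}

The following theorem is known: it follows from \cite{DM} together with \cite{BGKNT,BHMN}. We derive it from Theorem~\ref{thm:uniform}, without using density or cost functions, to show how the criterion can be applied.

\begin{thm}\label{thm:covering}
If $A$ is $K$-trivial and $C\leq_\ML A$, then $C$ is $K$-trivial.
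\end{thm}

\noindent The $K$-trivial sets form a countable class that is closed under $\oplus$ and does not contain $\zj$ (see \cite{Nbook}). So Theorems~\ref{thm:main} and~\ref{thm:covering} give an incomplete random set that computes every $K$-trivial set and omits any prescribed countable family of other sets.

Assume for a contradiction that $A$ is $K$-trivial, $C\leq_\ML A$, and $C$ is not $K$-trivial. Let $U$ be the universal prefix-free machine. Let $\Phi^X=U(p)$ if $p\prec X$ is in the domain of $U$, and let $\Phi^X$ be empty if there is no such $p$. Take $g$ from Theorem~\ref{thm:uniform}, and let $b$ be the weight of its set of revisions.

Fix $c$ such that $K(\xi)\leq 2|\xi|+c$ for all $\xi$. Let $\seq{p_i\colon i\in\omega}$ be an $A$-computable list, without repetitions, of the programs $p$ with $U(p)\prec A$ and $|p|\leq 2|U(p)|+c$. Then $|U(p_i)|\to\infty$. Let $D=\bigcup_i[p_i]$. The first claim is a version of the hungry sets argument of Hirschfeldt, Nies and Stephan \cite{HNS}.

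\begin{claim}\label{cl:levels}
There is a computable $\ell\colon 2^{<\omega}\to\omega$ that can decrease along a sequence only at a revision of $g$, and has the following properties. Here $\ell(X)=\lim_s\ell(X\uh s)\in\omega\cup\{\infty\}$ for random $X$.
\begin{enumerate}
\item For each $k$, we have $\mu\{X\in D\colon\ell(X)\geq k\}\leq 2^{-k}$.
\item For each $k$ and almost all $i$, every random $X\in[p_i]$ has $\ell(X)\geq k$.
\end{enumerate}
\end{claim}
\begin{proof}
Fix $k\geq1$, and let $K_s$ be the usual approximation to $K$. We go through the nonempty strings $\rho$ in order of length and declare some of them \emph{$k$-tied}. If the predecessor of $\rho$ is $k$-tied and $\rho$ is not a revision, then $\rho$ is $k$-tied. Otherwise, we look for an $\eta\preceq g(\rho)$ to which we can charge $2^{-|\rho|}$ while keeping its total charge at most $2^{-k-K_{|\rho|}(|\eta|)}$. If there is one, we make the charge and declare $\rho$ to be $k$-tied.

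Along any sequence, each charge after the first requires a new revision. So all charges for $k$ add up to at most $1+b$. If every $\eta\prec C$ were charged at least $2^{-k-K(|\eta|)-1}$ in total, then $C$ would be $K$-trivial by the coding theorem. So some $\eta\prec C$ is charged less. There is then always room to charge a sufficiently long string to $\eta$. Hence, if $X$ is random and $g^X\succeq\eta$, then almost all initial segments of $X$ are $k$-tied.

Let $\ell(\rho)$ be the largest $k\leq|\rho|$ such that $\rho$ is $j$-tied for all $j$ with $1\leq j\leq k$. Then (2) follows from (i) and (ii) of Theorem~\ref{thm:uniform}. If $X\in D$ is random and $\ell(X)\geq k\geq1$, then the last charge for $k$ along $X$ was made to some $\eta\preceq g^X\preceq C$. These charges add up to at most $\sum_n2^{-k-K(n)}\leq 2^{-k}$, which proves (1).
\end{proof}

\begin{claim}\label{cl:tails}
There is a uniformly $A$-c.e.\ sequence of sets $J_k\subseteq\omega$, infinitely many of which are cofinite, such that $\sum_k\sum_{i\in J_k}2^{-|p_i|}<\infty$.
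\end{claim}
\begin{proof}
Using $A$ as an oracle, we grow a tree of guesses whose nodes are numbers. The root is $0$, and node $n$ is created at stage $n$. A child $n$ of $k$ guesses that Claim~\ref{cl:levels}(2) holds for $k$ and all $i\geq n$.

Stage $s>0$ begins with a visit to the root. On visiting $k$, look for the least uncancelled child $n$ of $k$ such that
\begin{equation}\label{eq:visit}
\mu\Bigl\{X\in\bigcup_{n\leq i<m}[p_i]\colon \ell(X\uh s)\notin[k,n)\Bigr\}<2^{1-n},
\end{equation}
where $m$ is the last stage at which $n$ was visited or created. If there is one, enumerate the interval $[n,m)$ into $J_k$, cancel all larger children of $k$ together with their descendants, and visit $n$. If there is none, create $s$ as a child of $k$ and end the stage.

Suppose that $k$ is visited infinitely often but none of its children is. A child of $k$ can only be cancelled by a visit to a smaller child, so by induction infinitely many children of $k$ are never cancelled. One of them, say $n$, makes a correct guess. For this child, $m$ is eventually constant, and by Claim~\ref{cl:levels} the measure in \eqref{eq:visit} tends to a limit of at most $2^{-n}$. Then $n$ or a smaller child is visited infinitely often, which is a contradiction. So there is an infinite path of nodes that are visited infinitely often, and $J_k$ is cofinite for each $k$ on this path.

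To bound the sum, stop the construction after any finite number of stages. For each visited node $n\neq0$, let $s(n)$ be the stage of its last visit. Let $I_n$ be the interval enumerated at that visit, and let $E_n$ be the set measured in \eqref{eq:visit} at that visit. Then $J_k$ is the union of the $I_n$ over the visited children $n$ of $k$. A node is visited whenever one of its children is visited or created, so $J_k\subseteq I_k$ for each visited $k\neq0$.

Fix $i$ and $X\in[p_i]$. Say that $k\neq0$ \emph{counts} $X$ if it has a child $n$ such that $i\in I_n$ and $X\notin E_n\cup E_k$. In that case,
\[
i<s(n)\leq s(k)\qquad\text{and}\qquad \ell(X\uh s(n))\geq k>\ell(X\uh s(k)).
\]
Let $t(k)$ be the last $t<s(k)$ with $\ell(X\uh t)\geq k$. Then $t(k)\geq s(n)$, and $X\uh(t(k)+1)$ is a revision. We show that $t(k)\neq t(k')$ for distinct nodes $k$ and $k'$ that count $X$.

If $k'$ is a descendant of $k$, then $s(k')\leq s(k)$. Also, $\ell(X\uh s(k'))\geq k$, because $X\notin E_{k'}$ and the parent of $k'$ is at least $k$. Hence $t(k)\geq s(k')>t(k')$. If the nodes are incomparable, assume that the path to $k$ passes through the smaller child at the node where their paths split. The node $k'$ was created at stage $k'\leq i$, and $k$ is visited at a stage in $(i,t(k)]$. By that stage $k'$ is cancelled, so again $t(k)\geq s(k')>t(k')$.

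Thus the number of nodes that count $X$ is at most the number of revisions along $X$, and the integral of the latter is $b$. Adding the contributions of the root and of the sets $E_n$, we obtain
\[
\sum_k\sum_{i\in J_k}2^{-|p_i|}\leq b+1+2\sum_{n\geq1}2^{1-n}.
\]
This bound does not depend on the stage at which we stopped.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covering}]
Let $r(i)=|\{k\colon i\in J_k\}|$. By Claim~\ref{cl:tails}, $r(i)\to\infty$, and the numbers $r(i)2^{-|p_i|}$ are summable and uniformly left-c.e.\ relative to $A$. By the coding theorem relative to $A$,
\[
K^A(U(p_i))\leq|p_i|-\log r(i)+O(1)
\]
for almost all $i$. The shortest programs for the initial segments of $A$ are among the $p_i$. So $K(A\uh n)-K^A(A\uh n)\to\infty$, which contradicts Theorem~\ref{thm:low}.
\end{proof}

We do not recover one refinement from \cite{DM}: there, the incomplete random set above the $K$-trivial sets can be chosen to be $\Delta^0_2$. We do not know whether every $\Delta^0_2$ set that is computable from an incomplete random set is computable from an incomplete $\Delta^0_2$ random set.

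\end{document}
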